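\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title{Quantum Error Mitigation at the Optimal Sampling Exponent for Local Random Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Noise in scrambling circuits is often mitigated by treating it as global depolarization and rescaling the output. For a circuit with $\xi$ expected faults, this multiplies the shot count by $e^{2\xi}$. It also leaves a bias that cannot be tuned away, and it fails once a typical layer contains a few faults. Probabilistic error cancellation has no bias, but costs $e^{4\xi}$. We show that for local random circuits, arbitrarily small bias is available at the lower exponent. Our protocol uses noise amplification to decide which blocks of the circuit should be rescaled, and then cancels the remaining error to a finite order. It inserts only single-qubit Pauli gates and involves no classical simulation. We prove that it recovers the ideal output distribution to any prescribed accuracy with overhead $e^{(2+o(1))\xi}$, where the $o(1)$ term vanishes as the circuit grows and the gate error rate decreases. The error rate need not shrink with the number of qubits or the depth. The proof covers every connected device graph and Pauli noise that varies from gate to gate, with no circuit balancing. We also prove that no linear estimator based on Pauli insertions achieves the same guarantee with an exponent below 2.
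\end{abstract}
\maketitle

\section{Introduction}

Random circuits built from local gates are the standard way to approximate unitary designs on hardware, and they are a basic model of chaotic dynamics. Because they scramble local faults, it is natural to hope that their noise can be removed more cheaply than that of a general circuit.

Pancholy and Whaley recently proposed such a scheme \cite{PW}. They assign the circuit a global depolarizing parameter $\prod_i\lambda_i^{15/16}$, where $\lambda_i$ is the depolarizing parameter of gate $i$, and invert the corresponding channel. We write this parameter as $e^{-\xi}$. To leading order $\xi$ is the expected number of faults, and the inversion has sampling overhead $e^{2\xi}$. Their derivation assumes that the noise approximately commutes with the gates and that the circuit is balanced, so that all qubit pairs suffer similar total depolarization. It does not bound the resulting bias.

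The bias is real. For $m$ gates of error rate $\epsilon$ on $n$ qubits, the best rigorous bound for rescaling is $O(\epsilon\sqrt m)$, and it requires $\epsilon n\log n\ll1$ \cite{DHB}. When $\epsilon n$ is large, rescaling amplifies weakly damped parts of the signal without limit. Probabilistic Error Cancellation (PEC) avoids both problems, but its overhead is $e^{(4+O(\epsilon))\xi}$ \cite{TBG,Berg}. At a fixed shot budget, it therefore reaches only half the circuit volume.

In this work we remove this tradeoff. Let $\epsilon$ bound the gate error rates and let $d$ be the depth. For every $\epsilon$ below a constant and every accuracy $\delta$, we construct a protocol whose output distribution has root-mean-square $\ell_1$ bias at most $\delta$ over the circuit ensemble. Its sampling overhead is $\Gamma^2$, where
\begin{equation}\label{eq:main}
\ln\Gamma\le\xi+C\epsilon nd\left(h^{-1/4}+d^{-1}\right)\ln^2h+C\ln h\,\ln\frac2\delta,
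\qquad h=\min\{n,1/\epsilon\}.
\end{equation}
When typical gates have error rates comparable to $\epsilon$, we have $\xi=\Theta(\epsilon nd)$. At a fixed error rate and accuracy, the overhead of wide and deep circuits is then $e^{(2+O(\epsilon^{1/4}\ln^2\epsilon))\xi}$. A lower bound shows that the leading term $\xi$ in Eq.~\eqref{eq:main} cannot be reduced. For weak noise, a simpler version of the protocol lowers the bias $O(\epsilon\sqrt m)$ to any chosen power of that quantity. Like the scheme of Ref.~\cite{PW}, ours adds no two-qubit gates.

Section~\ref{sec:background} reviews earlier work. Section~\ref{sec:damping} states our assumptions and determines how strongly the noise damps the signal in each part of the circuit. Section~\ref{sec:inversion} gives the protocol and derives its bias, its overhead and the lower bound (Results 1--3). Section~\ref{sec:practical} discusses scope, and Section~\ref{sec:conclusions} concludes.

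\section{Background \& Related Work}\label{sec:background}

Dalzell, Hunter-Jones and Brand\~ao proved the white-noise approximation behind rescaling \cite{DHB}. They treat Haar-random gates on a ring or a complete graph, with identical single-qubit noise and $m=\Omega(n\log n)$. The square-root growth of the bias also appears in Ref.~\cite{Qin}. The breakdown of the approximation at large $\epsilon n$ is known \cite{Deshpande,Ware}. Tsubouchi, Sagawa and Yoshioka identified $e^{2\xi}$ as a lower bound on the cost of \emph{unbiased} mitigation when each layer is a global 2-design \cite{TSY}. They observed that rescaling attains this cost but remains biased under local noise, and they left the tradeoff between cost and bias open.

Two other approaches aim at the exponent 2 with additional resources. Tensor-network error mitigation (TEM) needs a tractable classical representation of the propagated noise \cite{TEM}. Symmetric Clifford twirling adds entangling gates and whitens only certain noise components \cite{SCT}. Table~\ref{tab:compare} compares the guarantees closest to ours.

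\begin{table}[h]
\begin{tabular}{llll}
\toprule
Method & Bias & Overhead & Restriction\\
\midrule
Balanced inversion \cite{PW} & not bounded & $e^{2\xi}$ & commuting noise, balanced circuit\\
Rescaling \cite{DHB} & $O(\epsilon\sqrt m)$ & $e^{2\xi}$ & random circuits, $\epsilon n\log n\ll1$\\
PEC \cite{TBG} & $0$ & $e^{4\xi}$ & none\\
This work & any $\delta$ & $e^{(2+o(1))\xi}$ & random circuits, $\epsilon\le\epsilon_0$\\
\bottomrule
\end{tabular}
\caption{Methods that use a known noise model, with no added two-qubit gates and no classical simulation. Exponents are given to leading order.}
\label{tab:compare}
\end{table}

Our protocol builds on several existing ideas. Suchsland \emph{et al.} describe linear mitigation as a filter on the total weight of Pauli paths, and design filters that cancel noise below a chosen weight \cite{TEC}; see also Ref.~\cite{Cai}. The accuracy of such a filter depends on the circuit's weight profile. Truncated expansions of PEC appear in Ref.~\cite{Chen}, blockwise PEC in Ref.~\cite{Mosaic}, and separate amplification of parts of a circuit in Ref.~\cite{LRE}. Our contributions are a filter that resolves the weight block by block, and exponential moment bounds that control its bias for local circuits. To our knowledge, no earlier protocol is proved to combine the exponent $2+o(1)$ with arbitrarily small bias in this setting.

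The analysis uses the orthogonality of Pauli paths \cite{AGLLV} and the standard second-moment description of random circuits \cite{HL,NVH,DHBanti}. It adapts the spectral method for Markov chain tail bounds \cite{Gillman}, the detectability lemma \cite{DL}, and the heat kernel arguments of Nash and Davies \cite{Nash,Davies}. One step is an anticoncentration bound. Sharper bounds of that kind are known for Haar-random gates on lattices \cite{DHBanti,TwoD}, and we prove the version needed here.

\section{Damping Estimation}\label{sec:damping}

\subsection{Pauli Path Distribution for Local Random Circuits}\label{sec:paths}

Consider $n\ge2$ qubits prepared in $|0\rangle^{\otimes n}$ and $d$ layers of disjoint two-qubit gates, with $m\le nd/2$ gates in all. Gate $i$ consists of three steps: a random single-qubit unitary on each of its qubits, a two-qubit unitary $U_i$, and a known Pauli channel on the pair with total error probability $p_i\le\epsilon\le1/4$. A last layer of random single-qubit unitaries precedes a $Z$-basis measurement. The single-qubit unitaries are drawn from a 2-design, the $U_i$ may be fixed or random, and all choices are independent.

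Let $\lambda_i(P)\in[1-2\epsilon,1]$ be the eigenvalue of the noise of gate $i$ on the two-qubit Pauli $P$. We define
\begin{equation}
w_i(P)=-\ln\lambda_i(P)\in[0,3\epsilon],\qquad
\mu_i=\frac1{16}\sum_Pw_i(P),\qquad \xi=\sum_i\mu_i .
\end{equation}
Note that $w_i(II)=0$ and $\mu_i=p_i+O(p_i^2)$. For depolarizing noise, $e^{-\xi}$ is exactly the parameter of Ref.~\cite{PW}.

A Pauli path $s$ assigns one of $I,X,Y,Z$ to each wire segment, with only $I$ or $Z$ at the input and output. Its amplitude $f(s)$ is the product of the corresponding entries of the ideal Pauli transfer matrices. For $A\subseteq[n]$, the ideal expectation of $Z_A=\prod_{v\in A}Z_v$ is the sum of $f(s)$ over paths that end in $Z_A$. Noise multiplies $f(s)$ by $e^{-w(s)}$, where $w(s)=\sum_iw_i(s_i)$ and $s_i$ is the Pauli leaving $U_i$. We set $x_v(j)=1$ if the path is not $I$ on qubit $v$ at time $j$, meaning just after layer $j$, and $x_v(j)=0$ otherwise. For a set of qubits, $x_B=\sum_{v\in B}x_v$.

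The transfer matrix $O$ of a single-qubit 2-design satisfies $\E[O_{PQ}O_{P'Q'}]=\delta_{PP'}\delta_{QQ'}M_{PQ}$. Here $M$ is the orthogonal projector that fixes $I$ and averages over $X,Y,Z$. Every wire segment touches a random single-qubit unitary, so
\begin{equation}\label{eq:orth}
\E[f(s)f(s')]=\delta_{ss'}W(s),\qquad W(s)=\E[f(s)^2].
\end{equation}

Sums over $W$ are matrix products on the real functions of $n$-qubit Pauli strings, with the standard inner product. The matrix $D_i(P,Q)=\E[(\Tr(PU_iQU_i^\dagger)/4)^2]$ is doubly stochastic and fixes $II$. Put $T_i=MD_iM$, with $M$ acting on both qubits. Then $\sum_sW(s)=\langle\psi_0,T_m\cdots T_1\psi_0\rangle$, where $\psi_0=(1,\frac13,\frac13,\frac13)^{\otimes n}$. If each path is weighted by $e^{\phi+\phi'}$, where $\phi$ depends on $s_i$ and $\phi'$ on the support entering gate $i$, then $T_i$ is replaced by
\begin{equation}
T_i[\phi,\phi']=Me^{\phi}D_iMe^{\phi'} .
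\end{equation}
A weight that depends on the support at one time inserts a diagonal matrix at that time. The leftmost $M$ is harmless, because it commutes with functions of supports and is absorbed by the next $M$ on each wire. We can therefore work in the space $\mathcal H$ of functions that depend only on the support.

Let $|A\rangle$ be the function equal to $2^{-|A|}$ on strings supported within $A$, and zero elsewhere. These unit product vectors form a nonorthogonal basis of $\mathcal H$. For a set of qubits $B$, let $\Pi_B$ act on those qubits as the orthogonal projector onto the span of $|\emptyset\rangle$ and $|B\rangle$. We write $\Pi_B^\perp=1-\Pi_B$, and $\Pi_i$ for the projector on the pair of gate $i$. Double stochasticity gives $T_i\Pi_i=\Pi_iT_i=\Pi_i$.

We make two assumptions.
\begin{enumerate}
\item[(A1)] There is a spanning tree on the qubits, each of whose edges carries a gate in every $q$ consecutive layers. All other gates are unrestricted.
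\item[(A2)] There is a $\kappa<1$ with $\|T_i-\Pi_i\|\le\kappa$ for every gate.
\end{enumerate}
Assumption (A1) holds for any periodic schedule on a connected device graph, including chains, square lattices and heavy-hex lattices. It forces the tree to have degree at most $q$. In (A2), Haar-random $U_i$ give $\kappa=0$. For a fixed CNOT or CZ, $T_i$ is symmetric with eigenvalues $1,1,\frac13,-\frac19$ on $\mathcal H$, so $\kappa=1/3$. All constants below are positive and depend only on $q$ and $\kappa$. The unnumbered constants $c$ and $C$ may change from line to line.

We call $q$ consecutive layers a \emph{window}. We set aside a \emph{margin} of between $d_0$ and $d_0+q$ layers at each end of the circuit, so that the remaining \emph{bulk} is divided into whole windows. The value of $d_0$ is fixed in Section~\ref{sec:partition}. Let $\psi$ be $\psi_0$ propagated through the first margin, and let $\psi'$ be $\psi_0$ propagated backward through the last by the transposed matrices. A weighted path sum with all its weights in the bulk is at most $\|\psi\|\,\|\psi'\|$ times the product of the norms of the bulk factors. We now bound these norms.

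\subsection{Two-Qubit Gate Error}

We begin with a perturbation estimate. Let $\Omega$ be a unit vector and let $Y_0=\Omega\Omega\tp+Q$, where $Q\Omega=Q\tp\Omega=0$ and $\|Q\|\le\rho<1$. Suppose that $\|Y-Y_0\|\le(1-\rho)/4$. Put $y=\langle\Omega,Y\Omega\rangle$ and $y'=\rho+(1-\rho)/4$, and let $\eta$ be the larger of $\|(Y-Y_0)\Omega\|$ and $\|(Y-Y_0)\tp\Omega\|$. Split $Y$ into blocks along $\Omega$ and its orthogonal complement. Since $y-y'\ge(1-\rho)/2$,
\begin{equation}\label{eq:pert}
\|Y\|\le\left\|\begin{pmatrix}y&\eta\\ \eta&y'\end{pmatrix}\right\|
\le\langle\Omega,Y\Omega\rangle+\frac{2\eta^2}{1-\rho}.
\end{equation}

Now let $\phi$ and $\phi'$ vanish at $II$ and have absolute value at most $\beta$. The matrix $T_i[\phi,\phi']$ is the direct sum of the number $1$, on $II$, and a matrix $Y$ on the other 15 Paulis. Take $\Omega$ uniform on those 15, let $Y_0$ be the restriction of $T_i$, and set $\rho=\kappa$. Then $\|Y-Y_0\|\le e^{2\beta}-1$. The contraction $D_iM$ and its transpose both fix $\Omega$, so
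\[
\langle\Omega,Y\Omega\rangle=\langle e^\phi\Omega,D_iMe^{\phi'}\Omega\rangle=1+\overline{\phi+\phi'}+O(\beta^2),
\]
where the bar is the average over nonidentity Paulis. By Eq.~\eqref{eq:pert}, there are constants $\beta_0$ and $C_0$ such that
\begin{equation}\label{eq:gate}
\ln\|T_i[\phi,\phi']\|\le\max\left\{0,\ \overline{\phi+\phi'}+C_0\beta^2\right\}\qquad(\beta\le\beta_0).
\end{equation}
We will use the averages $\overline{w_i}=\frac{16}{15}\mu_i$ and $\overline{x_v}=\frac45$.

\subsection{Circuit Partitioning}\label{sec:partition}

Partition the tree into $R$ subtrees, which we call \emph{regions}, each with between $\ell$ and $L$ qubits, where $L\ge2$. We will show that one window contracts all regions at once, at a rate independent of their size.

\emph{A gap for each region.} Let $H_B=\sum_a\Pi_a^\perp$, summed over the tree edges $a$ inside $B$. If $a$ has exactly one end in $A\subseteq B$, a direct projection gives
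\[
\Pi_a|A\rangle=\tfrac25\left(|A\cup a\rangle+|A\setminus a\rangle\right).
\]
Otherwise $\Pi_a|A\rangle=|A\rangle$. Thus $H_B$ annihilates the range of $\Pi_B$. On the quotient by that range, use the basis $|A\rangle$ with $\emptyset\ne A\ne B$. If $k\ge1$ edges leave $A$, then column $A$ has diagonal entry $k$, and its other entries have absolute sum at most $4k/5$. By Gershgorin's theorem, all eigenvalues on the quotient are at least $1/5$. Since $H_B$ is symmetric,
\begin{equation}\label{eq:gap}
H_B\ge\tfrac15\Pi_B^\perp .
\end{equation}

\emph{An averaging rule.} Suppose that $0\le Y\le e^{-H_k}$ for finitely many symmetric $H_k$. Suppose also that a symmetric $V$ commutes with each $H_k$ and is at most their average. Then
\begin{equation}\label{eq:avg}
Y\le e^{-V}.
\end{equation}
Indeed, for invertible $Y$, operator monotonicity of the logarithm gives $\ln(e^{V/2}Ye^{V/2})\le V-H_k$. Averaging over $k$ makes the right side nonpositive. For singular $Y$, apply this to $(1-u)Y+ue^{-\max_k\|H_k\|}$ and let $u\to0$.

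\emph{Contraction by a window.} Let $T$ be the product of the $T_i$ in a window. For each tree edge $a$, choose a gate on $a$ in the window. Its backward light cone within the window has fewer than $2^q$ gates, acting on at most $2^q$ qubits. Let $T_{(a)}$ be their product.

Apply these gates in order to a vector $\varphi$, and let $r_i$ be the norm of the $\Pi_i^\perp$ component just before gate $i$. By (A2), gate $i$ lowers the squared norm by at least $(1-\kappa^2)r_i^2$ and moves the vector by at most $2r_i$. The last gate acts on $a$, so $\|\Pi_a^\perp\varphi\|^2\le(2\sum_ir_i)^2\le2^{q+2}\sum_ir_i^2$. Hence
\[
T_{(a)}\tp T_{(a)}\le1-\alpha\Pi_a^\perp\le e^{-\alpha\Pi_a^\perp},\qquad\alpha=(1-\kappa^2)2^{-q-2}.
\]

The forward light cone of a qubit contains fewer than $2^q$ gates, so each qubit lies in fewer than $2^q$ of the chosen cones. We can therefore color the edges inside regions with $4^q$ colors so that cones of one color act on disjoint qubits. The gates in the cones of one color can be applied before all other gates of the window, and the other gates are contractions. This gives $T\tp T\le e^{-H_k}$ for each color $k$, where $H_k=\alpha\sum_{a\text{ of color }k}\Pi_a^\perp$.

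Each $\Pi_B$ commutes with each $\Pi_a$ appearing here, because $a$ is either inside $B$ or disjoint from it. Equations~\eqref{eq:gap} and \eqref{eq:avg} now show that, for every partition into subtrees,
\begin{equation}\label{eq:window}
T\tp T\le\exp\Big(-\gamma\sum_B\Pi_B^\perp\Big),\qquad\gamma=\frac{\alpha}{5\cdot4^q}.
\end{equation}

\emph{The margins.} A subtree with $k\ge2$ vertices can be split into two subtrees with at least $k/(2q)$ vertices each, by cutting off the largest branch at a centroid. Starting from the regions, split every part with more than one qubit, and repeat. After $J=\lceil2q\ln L\rceil$ rounds, all parts are single qubits, for which $\Pi_B^\perp=0$.

Let $\mathcal N$ be the sum of $\Pi_B^\perp$ over all parts in this hierarchy. These projectors commute, since any two parts are nested or disjoint. Applying Eq.~\eqref{eq:window} to each of the $J$ partitions and then using Eq.~\eqref{eq:avg} gives $T\tp T\le e^{-\gamma\mathcal N/J}$.

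Let $\mathcal N_B$ be the contribution to $\mathcal N$ from $B$ and its descendants. It vanishes on the range of $\Pi_B$. If $B$ splits into $B_1$ and $B_2$, we therefore have
\[
25^{-\mathcal N_B}\le\Pi_B+\tfrac1{25}\,25^{-\mathcal N_{B_1}}\otimes25^{-\mathcal N_{B_2}} .
\]
Also $\Pi_B\le2|\emptyset\rangle\langle\emptyset|+2|B\rangle\langle B|$, because $\langle\emptyset|B\rangle=2^{-|B|}\le1/2$. Since $4+5^2/25=5$, induction gives $25^{-\mathcal N_B}\le\sum_Ac_A|A\rangle\langle A|$ with $c_A\ge0$ and $\sum_Ac_A\le5$.

Let $\varphi$ be $\psi_0$ propagated through any number of layers. Then $\varphi(P)=\E[\Tr(P\varrho)^2]$, where $\varrho$ is the ideal state at that time, followed by random single-qubit unitaries. Thus $\langle A|\varphi\rangle=\E\Tr\varrho_A^2$ is a mean purity and lies in $[0,1]$. It follows that $\langle\varphi,25^{-\mathcal N}\varphi\rangle\le5^R$. With $\nu=\gamma/(J\ln25)$, Jensen's inequality yields
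\[
\|T\varphi\|^2\le\langle\varphi,25^{-\nu\mathcal N}\varphi\rangle\le\|\varphi\|^{2(1-\nu)}\,5^{\nu R}.
\]
Since $\|\psi_0\|^2=(4/3)^n$, after $k$ windows we have $\ln\|\varphi\|^2\le R\ln5+(1-\nu)^kn\ln\frac43$. Take $k\ge\nu^{-1}\ln L$ and use $n/L\le R$. The same argument applies to the inverse circuit. We conclude that
\begin{equation}\label{eq:margin}
\|\psi\|^2,\ \|\psi'\|^2\le7^R\qquad\text{for a margin depth }d_0\le C\ln^2L .
\end{equation}

\subsection{Blockwise Damping Estimates}

Assign each gate to one of its two qubits, its \emph{owner}. Let bulk window $t$ start at time $j_t$. Let $w_{B,t}$ and $\mu_{B,t}$ be the sums of $w_i(s_i)$ and $\mu_i$ over the gates of that window owned in $B$, and define $\mu_{v,t}$ likewise for one qubit. We expect a path to be damped by about $e^{-\mu_{B,t}}$ if it occupies $B$, and not at all if it avoids $B$. The error in this prediction is
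\begin{equation}
X_{B,t}=w_{B,t}-\mu_{B,t}\one[x_B(j_t)>0].
\end{equation}
To bound its exponential moments, fix real numbers $\theta_{B,t}$ with $|\theta_{B,t}|\le\theta\le c_1/(\epsilon L)$, where $c_1$ is a small constant. We split $X_{B,t}=X'_{B,t}+X''_{B,t}$, where
\[
X'_{B,t}=w_{B,t}-\tfrac43\sum_{v\in B}\mu_{v,t}\,x_v(j_t).
\]

\emph{The first part.} For $v\in B$ and a time $j$ in window $t$, let $r_v(j)$ be $\frac83\theta_{B,t}$ times the sum of $\mu_i$ over the gates of that window owned by $v$ and applied after time $j$. It vanishes at the end of the window, so
\[
-r_v(j_t)x_v(j_t)=\sum_{j=j_t+1}^{j_t+q}\left[r_v(j)x_v(j)-r_v(j-1)x_v(j-1)\right].
\]
Layers in which $v$ is idle contribute nothing. Hence $2\sum\theta_{B,t}X'_{B,t}$ is a sum of gate weights. For gate $i$ in layer $j$, owned in $B$, they are
\[
\phi=2\theta_{B,t}w_i+\sum_vr_v(j)x_v(j),\qquad\phi'=-\sum_vr_v(j-1)x_v(j-1),
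\]
where $v$ runs over the two qubits of the gate. Both are $O(\theta\epsilon)$, and
\[
\overline{\phi+\phi'}=\theta_{B,t}\mu_i\left(2\cdot\tfrac{16}{15}-\tfrac83\cdot\tfrac45\right)=0 .
\]
By Eq.~\eqref{eq:gate}, the product of the gate norms is at most $e^{Cm\theta^2\epsilon^2}$.

\emph{The second part.} The weight $F=2\theta_{B,t}X''_{B,t}$ is diagonal, acts on $B$ at the start of window $t$, and satisfies $|F|\le C\theta\epsilon L\le Cc_1$. By Eq.~\eqref{eq:window}, the squared norm of the weighted window is at most the product over regions of $\|Y\|$, where $Y=e^FY_0e^F$ and $Y_0=e^{-\gamma\Pi_B^\perp}$.

The matrix $Y$ fixes $|\emptyset\rangle$. On the orthogonal complement we apply Eq.~\eqref{eq:pert}, with $\rho=e^{-\gamma}$ and $\Omega$ uniform on the nonidentity strings of $B$. We have $\langle\Omega,Y\Omega\rangle\le\overline{e^{2F}}$ and $(Y-Y_0)\Omega=(e^FY_0+1)(e^F-1)\Omega$. For small $c_1$, this gives $\|Y\|\le1+2|\overline F|+C\overline{F^2}$.

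On nonidentity strings, $X''_{B,t}$ equals $\sum_v\mu_{v,t}(\frac43x_v-1)$. Over all $4^{|B|}$ strings, this sum has mean zero and variance $\frac13\sum_v\mu_{v,t}^2$. At the identity it equals $-\mu_{B,t}$. Therefore
\[
|\overline F|\le\frac{2\theta\mu_{B,t}}{4^{\ell}-1},\qquad\overline{F^2}\le2\theta^2\sum_{v\in B}\mu_{v,t}^2 .
\]
Finally, $\mu_{v,t}\le3q\epsilon$ and $\sum_{v,t}\mu_{v,t}\le3\epsilon m$. Combining the two parts by the Cauchy--Schwarz inequality and using Eq.~\eqref{eq:margin}, we obtain
\begin{equation}\label{eq:mgf}
\sum_sW(s)\exp\Big(\sum_{B,t}\theta_{B,t}X_{B,t}\Big)
\le7^R\exp\left[Cm\left(\theta^2\epsilon^2+\theta\epsilon\,4^{-\ell}\right)\right].
\end{equation}

\emph{Persistence in time.} We also need to know that a path rarely switches between avoiding a region and occupying it. Divide the bulk into intervals of $\tau$ windows, the last possibly shorter. A \emph{block} $b$ is a region $B$ together with one interval, which spans times $j_0,\dots,j_1$ with $j_1-j_0\le q\tau$. Its gates are those of the interval that are owned in $B$. Let $N$ be the number of blocks.

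For a given path, call $b$ \emph{interrupted} if $x_B(j)=0$ for some $j_0\le j\le j_1$. Let $m_b$ count the gates of $b$ with $s_i\ne II$. Put $C_1=\frac54(1+25C_0)$ and $\beta=c_2/\tau$, with $c_2$ so small that $5\beta\le\beta_0$ and $C_1\beta q\tau\le1$.

A \emph{marking} selects some blocks, together with two times $j_-$ and $j_+$ in each. There are at most $(q\tau+2)^{2N}$ markings. For each marking, define
\[
\Phi=\sum_{b\text{ marked}}\Big[\beta\,x_B(j_+)-\beta\,x_B(j_-)-C_1\beta^2\sum_{j=j_0+1}^{j_1}x_B(j)+\beta^2m_b\Big].
\]
Telescope $x_B(j_+)-x_B(j_-)$ over layers, and drop the negative terms that come from idle qubits. This bounds $\Phi$ above by a sum of gate weights. For gate $i$ in layer $j$, they are
\[
\phi=\sum_v(\sigma_v\beta-C_1\beta^2)x_v(j)+\sigma\beta^2\one[s_i\ne II],\qquad
\phi'=-\sum_v\sigma_v\beta\,x_v(j-1).
\]
Here $v$ runs over those qubits of the gate that lie in marked blocks, and $\sigma_v\in\{0,\pm1\}$. The coefficient $\sigma$ is $1$ if the owner is among them and $0$ otherwise.

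If there is no such qubit, both weights vanish. Otherwise they are bounded by $5\beta$, and
\[
\overline{\phi+\phi'}\le-\tfrac45C_1\beta^2+\beta^2=-C_0(5\beta)^2 .
\]
By Eq.~\eqref{eq:gate}, every factor has norm at most one, so $\sum_sW(s)e^{\Phi}\le7^R$ for each marking.

Now fix a path. Mark its interrupted blocks, choosing $j_-$ where $x_B$ vanishes and $j_+$ where $x_B$ is largest. Since $C_1\beta q\tau\le1$, each bracket in $\Phi$ is at least $\beta^2m_b$. Summing over all markings therefore gives
\begin{equation}\label{eq:persist}
\sum_sW(s)\exp\Big(\beta^2\sum_{b\text{ interrupted}}m_b\Big)\le7^R(q\tau+2)^{2N}.
\end{equation}

\section{Noise Inversion}\label{sec:inversion}

\subsection{Problem Setting and Procedure}

In each shot, a \emph{Pauli-insertion protocol} draws a pattern $E$ of Pauli gates and a real weight $\omega$ with $|\omega|\le\Gamma$. Their distribution may depend on the layout and the noise model, but not on the sampled unitaries. The protocol runs the noisy circuit with $E$ inserted and records the outcome $y$ with weight $\omega$. Let $\tilde p$ be the expected weighted histogram, and let $p$ be the ideal distribution. We measure the bias by
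\begin{equation}
\Delta^2=2^n\,\E\|\tilde p-p\|_2^2\ \ge\ \E\|\tilde p-p\|_1^2,
\end{equation}
where the expectation is over the circuit. Let $O(y)\in[-1,1]$ be any observable, possibly depending on the circuit. The average of $\omega O(y)$ over $N_{\rm sh}$ shots then has mean squared error at most $\Delta^2+\Gamma^2/N_{\rm sh}$. Thus $\Gamma^2$ is the sampling overhead.

Inserting $E$ multiplies $f(s)$ by a commutation sign $\operatorname{sgn}_E(s)$. We call $G(s)=\E_{E,\omega}[\omega\operatorname{sgn}_E(s)]$ a \emph{filter of cost} $\Gamma$. Parseval's identity and Eq.~\eqref{eq:orth} give
\begin{equation}\label{eq:bias}
\Delta^2=\sum_sW(s)\left(G(s)e^{-w(s)}-1\right)^2 .
\end{equation}

Filters can be combined. To implement a product, we sample the factors independently, and the costs multiply. To implement a sum, we pick a term with probability proportional to its cost and reweight, and the costs add.

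The filter $\lambda_i=e^{-w_i}$ has cost $1$, since it is implemented by inserting an extra sample of the noise. The filter $1-\lambda_i$ has cost $2p_i$. Hence $w_i=\sum_{k\ge1}(1-\lambda_i)^k/k$ has cost at most $3\epsilon$, and the exact inverse $e^{w_i}$ has cost at most $e^{3\epsilon}$.

We cancel the noise in the margins exactly, at cost $e^{C\epsilon n\ln^2L}$. If the circuit is too shallow to have a bulk, this cancels all the noise, and the upper bounds below hold trivially. Otherwise, let $w_*$ and $\mu_*\le\xi$ be the sums of $w_i$ and $\mu_i$ over the bulk. It remains to find a cheap filter $G_*$ that approximates $e^{w_*}$.

Write $\exp_K(X)=\sum_{k=0}^KX^k/k!$. For real $X$ and $z\ge1$,
\begin{equation}\label{eq:taylor}
\left|e^{-X}\exp_K(X)-1\right|\le e^{-X}\sum_{k>K}\frac{|X|^k}{k!}\le z^{-K-1}e^{z|X|-X}.
\end{equation}
For any number $\mu\in[0,\mu_*]$, the filter $\exp_K(w_*-\mu)$ has cost at most $\exp_K(6\epsilon m)$, and
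\begin{equation}\label{eq:cost}
\ln\exp_K(6\epsilon m)\le K\ln(1/r)+6r\epsilon m\qquad(0<r\le1).
\end{equation}
So if we can predict $w_*$ by a number $\mu$, we can rescale by $e^\mu$ and correct the difference at little extra cost.

With $c_3=\min\{c_1/(24q),1/(6q^2)\}$, the procedure is as follows.
\begin{enumerate}
\item Compute each $\mu_i$ from the benchmarked noise model, and choose an order $K$.
\item If $\epsilon n\le c_3$, use one region and the filter $G_*$ of Eq.~\eqref{eq:weakfilter}. Otherwise, use the blocks and the filter $G_*$ of Eq.~\eqref{eq:blockfilter}.
\item In each shot, sample $(E,\omega)$ for the product of $G_*$ and the exact inverse on the margins. Merge $E$ into the single-qubit gates and run the circuit.
\item Average the outcomes with weights $\omega$.
\end{enumerate}

\subsection{Overhead Estimate for Weak Noise}

Take a single region, so that $R=1$ and $\ell=L=n$. A path with $W(s)>0$ is either the identity at all times or at none. Let $\iota$ be the indicator of the identity path. It has cost $1$, since it is implemented by inserting one uniformly random $n$-qubit Pauli. We use
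\begin{equation}\label{eq:weakfilter}
G_*=\iota+(1-\iota)\,e^{\mu_*}\exp_K(w_*-\mu_*).
\end{equation}
For $K=0$ this is global depolarizing inversion, applied to the bulk.

The identity path contributes nothing to Eq.~\eqref{eq:bias}. On every other path, Eq.~\eqref{eq:taylor} applies with $X=w_*-\mu_*=\sum_tX_{[n],t}$. Its square is at most $z^{-2K-2}(e^{2(z-1)X}+e^{-2(z+1)X})$. Two applications of Eq.~\eqref{eq:mgf} with $\theta=4z$ prove the following.

\medskip\noindent\textbf{Result 1.} \emph{Assume (A1) and (A2). For every integer $K\ge0$ and every $z$ with $1\le z\le c_1/(4\epsilon n)$, the protocol with the filter \eqref{eq:weakfilter} satisfies}
\begin{equation}\label{eq:result1}
\Delta\le4z^{-K-1}e^{Cm(z^2\epsilon^2+z\epsilon4^{-n})},\qquad
\Gamma\le3\,e^{\xi+C\epsilon n\ln^2n}\exp_K(6\epsilon m).
\end{equation}

If $\epsilon(\sqrt m+n+m4^{-n})$ is below a constant, we may take $z$ proportional to its inverse and obtain
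\begin{equation}
\Delta\le\left[C\epsilon\left(\sqrt m+n+m4^{-n}\right)\right]^{K+1}.
\end{equation}
For $n^2\le m\le16^n$ this is $(C\epsilon\sqrt m)^{K+1}$. The case $K=0$ justifies the product formula of Ref.~\cite{PW} for the bulk, with no commutation or balancing assumption. Each further order gains another factor $C\epsilon\sqrt m$.

\subsection{Overhead Estimate for Constant Noise}

The single rescaling factor fails when $\epsilon n$ is large. For example, take Haar-random $U_i$. The paths that stay on qubit 1 have total weight $W$ at least $5^{-d}/3$, and they have $w\le3\epsilon d$. The noisy value of $\langle Z_1\rangle$ thus has mean square, and hence mean absolute value, at least $5^{-d}e^{-6\epsilon d}/3$. After multiplication by $e^\xi$, this diverges with depth once $\xi/d$ exceeds $\ln5+6\epsilon$ by a constant. We must rescale only the blocks that a path actually occupies.

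Let $\epsilon n>c_3$, and choose
\[
\ell=\lfloor c_3/\epsilon\rfloor,\qquad L=2q\ell,\qquad
\tau=\big\lfloor\big(c_2^2/(216\epsilon)\big)^{1/4}\big\rfloor .
\]
We assume $\epsilon\le\epsilon_0$, where the constant $\epsilon_0$ ensures that $\ell,\tau\ge1$. Repeatedly splitting any subtree larger than $L$, as in Section~\ref{sec:partition}, gives regions with between $\ell$ and $L$ qubits. Then
\begin{equation}\label{eq:count}
R\le N\le C\epsilon n\left(\epsilon^{1/4}d+1\right).
\end{equation}
Let $w_b$, $\mu_b$ and $X_b$ be the sums of $w_{B,t}$, $\mu_{B,t}$ and $X_{B,t}$ over the windows of block $b$. Our choice of $c_3$ gives $\mu_b\le3\epsilon qL\tau\le\tau$, and it permits $\theta=12$ in Eq.~\eqref{eq:mgf}. Also $4^{-\ell}\le C\epsilon$.

To test whether a block is occupied, we use a theta function:
\begin{equation}
\chi_b=\sum_{k\in\mathbb Z}(-1)^ke^{-k^2u_b}=\prod_{k\ge1}\frac{1-e^{-ku_b}}{1+e^{-ku_b}},
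\qquad u_b=w_b+\frac1{6\tau}.
\end{equation}
The second equality is Gauss's identity \cite{Andrews}. The filter $e^{-k^2w_b}$ has cost $1$, since it inserts $k^2$ extra samples of the noise at each gate of $b$. Both $\chi_b$ and $1-\chi_b$ therefore have cost at most $\sum_ke^{-k^2/(6\tau)}\le1+\sqrt{6\pi\tau}\le\frac{11}2\sqrt\tau$.

Despite its low cost, this test is exponentially accurate on both sides. The product shows that $0<\chi_b<1$. The alternating series gives $1-\chi_b\le2e^{-u_b}$. The inequality $(1-y)/(1+y)\le e^{-2y}$ gives $\chi_b\le\exp[-2/(e^{u_b}-1)]$, which is at most $e^{-1/u_b}$ when $u_b\le1$. In particular,
\begin{equation}\label{eq:test}
(1-\chi_b)e^{w_b}\le2\ \text{ always},\qquad
\chi_b\le e^{-3\tau}\ \text{ if }w_b\le\frac1{6\tau}.
\end{equation}

For a set $S$ of blocks, let $\mu_S=\sum_{b\in S}\mu_b$. Our filter is
\begin{equation}\label{eq:blockfilter}
G_*=\sum_S\ \prod_{b\in S}\chi_b\prod_{b\notin S}(1-\chi_b)\ e^{\mu_S}\exp_K(w_*-\mu_S).
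\end{equation}
The sum need not be enumerated. We draw $S$ uniformly, sample its term, and multiply the weight by $2^N$. Including the margins, the cost is
\begin{equation}\label{eq:blockcost}
\Gamma\le(11\sqrt\tau)^N\,e^{\xi+C\epsilon n\ln^2L}\exp_K(6\epsilon m).
\end{equation}

We now bound the bias. On each path, the products of $\chi_b$ and $1-\chi_b$ in Eq.~\eqref{eq:blockfilter} form a probability distribution over $S$. For $X=w_*-\mu_S$, we have
\[
2|X|-X\le3\sum_{b\in S}|w_b-\mu_b|+\sum_{b\notin S}w_b .
\]
Equation~\eqref{eq:taylor} with $z=2$ then gives
\begin{equation}\label{eq:product}
\left|G_*e^{-w_*}-1\right|\le2^{-K-1}\prod_b\left[(1-\chi_b)e^{w_b}+\chi_be^{3|w_b-\mu_b|}\right].
\end{equation}
The first term in each bracket is at most $2$. For the second, note that $|w_b-\mu_b|\le|X_b|+\tau$, and consider three cases.
\begin{enumerate}
\item If $b$ is not interrupted, then $w_b-\mu_b=X_b$, and the term is at most $e^{3|X_b|}$.
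\item If $b$ is interrupted and $w_b\le1/(6\tau)$, then Eq.~\eqref{eq:test} again bounds the term by $e^{3|X_b|}$.
\item If $b$ is interrupted and $w_b>1/(6\tau)$, then $3\tau\le18\tau^2w_b\le54\tau^2\epsilon m_b\le\beta^2m_b/4$, by our choice of $\tau$. The term is at most $e^{3|X_b|+\beta^2m_b/4}$.
\end{enumerate}
Substituting into Eq.~\eqref{eq:bias} and applying the Cauchy--Schwarz inequality gives
\[
\Delta^2\le4^{-K-1}9^N
\Big[\sum_sW(s)e^{12\sum_b|X_b|}\Big]^{1/2}
\Big[\sum_sW(s)e^{\beta^2\sum_{b\text{ interrupted}}m_b}\Big]^{1/2}.
\]
Summing Eq.~\eqref{eq:mgf} over the $2^N$ choices of signs bounds the first sum by $2^N7^Re^{C\epsilon^2m}$. Equation~\eqref{eq:persist} bounds the second. With Eq.~\eqref{eq:count}, we find
\begin{equation}
\Delta\le2^{-K}\exp\left[C\epsilon n\left(\epsilon^{1/4}d+1\right)\ln(1/\epsilon)\right].
\end{equation}

Accuracy $\delta$ is therefore reached at an order $K\le C\epsilon n(\epsilon^{1/4}d+1)\ln(1/\epsilon)+\log_2(2/\delta)$. Insert this into Eq.~\eqref{eq:blockcost} and use Eq.~\eqref{eq:cost} with $r=\epsilon$. Since $c_3/\epsilon\le h\le1/\epsilon$ here, this gives Eq.~\eqref{eq:main}.

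If instead $\epsilon n\le c_3$, then $h=n$ and Result 1 applies with $z=2$. Accuracy $\delta$ is reached at $K\le C\epsilon m/n+\log_2(4/\delta)$. Equation~\eqref{eq:cost} with $r=1/n$ again gives Eq.~\eqref{eq:main}. This proves our main result.

\medskip\noindent\textbf{Result 2.} \emph{Assume (A1) and (A2). There are constants $\epsilon_0$ and $C$, depending only on $q$ and $\kappa$, with the following property. For all $n\ge2$, $d\ge1$ and $\delta\in(0,1)$, and all Pauli noise with $p_i\le\epsilon\le\epsilon_0$, the procedure achieves $\Delta\le\delta$ with a cost $\Gamma$ that obeys Eq.~\eqref{eq:main}.}
\medskip

Consider any family of circuits with $\xi=\Theta(\epsilon nd)$, $h\to\infty$, $d/\ln^2h\to\infty$ and $\ln(2/\delta)=o(\xi)$. The orders chosen above satisfy $K=o(\xi)$. Letting $r$ tend to zero slowly in Eq.~\eqref{eq:cost}, we obtain
\begin{equation}
\Gamma^2\le e^{(2+o(1))\xi}.
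\end{equation}
This requires no upper bound on $\epsilon n$ or on $\epsilon^2m$.

\subsection{Optimality of the Exponent}

The lower bound of Ref.~\cite{TSY} concerns unbiased estimators and global 2-designs, so our setting needs its own argument. We show that strongly damped paths carry a constant weight.

Take one region and write $\Pi=\Pi_{[n]}$. Every $T_i$ commutes with $\Pi$ and fixes its range. By Eqs.~\eqref{eq:window} and \eqref{eq:margin}, adding a constant number of windows to each margin ensures that $\|\Pi^\perp\psi\|$ and $\|\Pi^\perp\psi'\|$ are at most $0.01$. Let $\Omega$ be the unit vector that is uniform on nonidentity strings. Then
\[
\Pi\psi=\Pi\psi'=\Pi\psi_0=|\emptyset\rangle+\zeta\Omega,\qquad\zeta^2=\frac{2^n-1}{2^n+1}\ge\frac35 .
\]

Let $\mathcal G$ be the set of nonidentity paths with $w_*\ge\mu_*-4\epsilon d\sqrt n$. The matrices $M$ and $D_i$ in the bulk define a Markov chain on Pauli strings. We can write $W(\mathcal G)=\langle\psi',Y\psi\rangle$, where $Y$ is the transition matrix of this chain restricted to trajectories in $\mathcal G$. It is entrywise between zero and a doubly stochastic matrix, so $\|Y\|\le1$. Its row and column at the identity vanish. Hence $W(\mathcal G)\ge\zeta^2\langle\Omega,Y\Omega\rangle-0.021$.

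Here $\langle\Omega,Y\Omega\rangle$ is the probability of $\mathcal G$ when the chain starts from a uniform nonidentity string. The string keeps this distribution at all times. For a string uniform over all $4^n$ values, the $w_i$ in one layer are independent, with means $\mu_i$ and variances at most $9\epsilon^2/4$. Excluding the identity raises a second moment by a factor of at most $16/15$.

The sum of $w_i-\mu_i$ over one layer therefore has second moment at most $1.2n\epsilon^2$. By the triangle inequality, $w_*-\mu_*$ has second moment at most $1.2n\epsilon^2d^2$. Markov's inequality gives $\langle\Omega,Y\Omega\rangle\ge0.925$, and so $W(\mathcal G)>1/2$.

Every filter of cost $\Gamma$ satisfies $|G(s)|\le\Gamma$, and $w\ge w_*$. If $\Gamma\le\frac12e^{\mu_*-4\epsilon d\sqrt n}$, then $Ge^{-w}\le1/2$ on $\mathcal G$, and Eq.~\eqref{eq:bias} gives $\Delta^2>1/8$. Moreover, $\mu_*\ge\xi-C\epsilon n\ln^2n$. If the bulk is empty, then $\xi\le C\epsilon n\ln^2n$, and the identity path, which has $W=1$, forces $\Gamma\ge1-\Delta$. In both cases we obtain the following.

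\medskip\noindent\textbf{Result 3.} \emph{Assume (A1) and (A2). Every Pauli-insertion protocol with $\Delta\le1/3$ satisfies}
\begin{equation}
\ln\Gamma\ge\xi-C\epsilon n\ln^2n-4\epsilon d\sqrt n-\ln2 .
\end{equation}

For the families considered after Result 2, with $d/\ln^2n\to\infty$ and $\delta\le1/3$, the least possible overhead is thus exactly $e^{(2+o(1))\xi}$. The bound covers rescaling, PEC, linear extrapolation from probabilistically amplified noise, and all linear combinations of these.

\section{Practical Considerations}\label{sec:practical}

Coherent errors are covered when the $U_i$ are Clifford gates. A fresh Pauli twirl in each shot converts the error of each gate into a Pauli channel \cite{WE}. The variance bound $\Gamma^2/N_{\rm sh}$ already includes this randomness, so no separate twirl count is needed. Idle Pauli noise and single-qubit depolarization that follow a gate can be merged into that gate's channel.

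Our guarantee is an average over the circuit ensemble, whereas PEC is unbiased for every circuit. Like PEC, the protocol assumes an accurate noise model; miscalibration is studied in Ref.~\cite{Niroula}. The shot count refers to bounded observables of the output. Resolving all $2^n$ probabilities takes exponentially many shots even without noise.

Result 2 needs a fixed spanning tree, so it does not cover layers that are independent random matchings. The proofs of Results 1 and 3 use only one region, and they remain valid if the tree changes from window to window. Result 3 is stated for the bias measure $\Delta$. It does not constrain nonlinear estimators, or methods that use the classical description of the sampled gates.

Finally, the results are analytic, and we report no simulations or hardware runs. We have not optimized the constants, and the value of $\epsilon_0$ given by the proof is far below current error rates.

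\section{Conclusions \& Future Work}\label{sec:conclusions}

We have shown that the output of a local random circuit can be recovered to arbitrary accuracy with the same leading sampling exponent as global rescaling, which is half that of PEC. The guarantee holds at gate error rates independent of the circuit size, where the white-noise approximation fails. The protocol needs no circuit balancing, no added two-qubit gates and no classical simulation, and its exponent is optimal among Pauli-insertion protocols.

Several questions remain. We do not expect the correction $\epsilon^{1/4}\ln^2\epsilon$ to be tight, and lattice geometry may allow larger blocks. The filter \eqref{eq:blockfilter} is defined for any blocks and any order, so numerical tuning could show at what error rates it begins to outperform PEC. It would also be useful to extend the analysis to echo circuits and to fixed chaotic Hamiltonians, whose gates are not independent.

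\begin{thebibliography}{99}
\bibitem{PW} A. Pancholy and K. B. Whaley, Efficient quantum error mitigation for unitary $k$-designs, arXiv:2606.03891.
\bibitem{DHB} A. M. Dalzell, N. Hunter-Jones, and F. G. S. L. Brand\~ao, Random quantum circuits transform local noise into global white noise, arXiv:2111.14907.
\bibitem{TBG} K. Temme, S. Bravyi, and J. M. Gambetta, Error mitigation for short-depth quantum circuits, Phys. Rev. Lett. \textbf{119}, 180509 (2017).
\bibitem{Berg} E. van den Berg, Z. K. Minev, A. Kandala, and K. Temme, Probabilistic error cancellation with sparse Pauli--Lindblad models on noisy quantum processors, Nat. Phys. \textbf{19}, 1116 (2023).
\bibitem{Qin} D. Qin, Y. Chen, and Y. Li, Error statistics and scalability of quantum error mitigation formulas, npj Quantum Inf. \textbf{9}, 35 (2023).
\bibitem{Deshpande} A. Deshpande \emph{et al.}, Tight bounds on the convergence of noisy random circuits to the uniform distribution, PRX Quantum \textbf{3}, 040329 (2022).
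\bibitem{Ware} B. Ware \emph{et al.}, A sharp phase transition in linear cross-entropy benchmarking, arXiv:2305.04954.
\bibitem{TSY} K. Tsubouchi, T. Sagawa, and N. Yoshioka, Universal cost bound of quantum error mitigation based on quantum estimation theory, Phys. Rev. Lett. \textbf{131}, 210601 (2023).
\bibitem{TEM} S. N. Filippov, S. Maniscalco, and G. Garc\'ia-P\'erez, Scalability of quantum error mitigation techniques: from utility to advantage, arXiv:2403.13542.
\bibitem{SCT} K. Tsubouchi, Y. Mitsuhashi, K. Sharma, and N. Yoshioka, Symmetric Clifford twirling for cost-optimal quantum error mitigation in early FTQC regime, arXiv:2405.07720.
\bibitem{TEC} P. Suchsland, T. Schuster, M. S. Rudolph, N. Noll, T. E. O'Brien, and Z. K. Minev, Quantum error mitigation from information dynamics, arXiv:2609.31934.
\bibitem{Cai} Z. Cai, Multi-exponential error extrapolation and combining error mitigation techniques for NISQ applications, npj Quantum Inf. \textbf{7}, 80 (2021).
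\bibitem{Chen} Y.-H. Chen, Faster probabilistic error cancellation, arXiv:2506.04468.
\bibitem{Mosaic} M. Ma, R. Jaiswal, and M. Y. Niu, MoSAIC: Scalable probabilistic error cancellation via variational blockwise noise aggregation, arXiv:2603.26063.
\bibitem{LRE} V. Russo and A. Mari, Quantum error mitigation by layerwise Richardson extrapolation, Phys. Rev. A \textbf{110}, 062420 (2024).
\bibitem{AGLLV} D. Aharonov, X. Gao, Z. Landau, Y. Liu, and U. Vazirani, A polynomial-time classical algorithm for noisy random circuit sampling, Proc. STOC (2023).
\bibitem{HL} A. W. Harrow and R. A. Low, Random quantum circuits are approximate 2-designs, Commun. Math. Phys. \textbf{291}, 257 (2009).
\bibitem{NVH} A. Nahum, S. Vijay, and J. Haah, Operator spreading in random unitary circuits, Phys. Rev. X \textbf{8}, 021014 (2018).
\bibitem{DHBanti} A. M. Dalzell, N. Hunter-Jones, and F. G. S. L. Brand\~ao, Random quantum circuits anticoncentrate in log depth, PRX Quantum \textbf{3}, 010333 (2022).
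\bibitem{Gillman} D. Gillman, A Chernoff bound for random walks on expander graphs, SIAM J. Comput. \textbf{27}, 1203 (1998).
\bibitem{DL} D. Aharonov, I. Arad, Z. Landau, and U. Vazirani, The detectability lemma and quantum gap amplification, Proc. STOC (2009).
\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. \textbf{80}, 931 (1958).
\bibitem{Davies} E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, Amer. J. Math. \textbf{109}, 319 (1987).
\bibitem{TwoD} Two-dimensional brickwork circuits form approximate unitary 2-designs in logarithmic depth, arXiv:2612.39505.
\bibitem{Andrews} G. E. Andrews, \emph{The Theory of Partitions} (Addison-Wesley, 1976), Chap. 2.
\bibitem{WE} J. J. Wallman and J. Emerson, Noise tailoring for scalable quantum computation via randomized compiling, Phys. Rev. A \textbf{94}, 052325 (2016).
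\bibitem{Niroula} P. Niroula, S. Gopalakrishnan, and M. J. Gullans, Error mitigation thresholds in noisy random quantum circuits, arXiv:2302.04278.
\end{thebibliography}

\end{document}
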